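\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}

\title{The multiterm Return Times Theorem fails below $L\log L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Return Times Theorem with $m+1$ terms fails for weights in $L(\log L)^\alpha$ whenever $\alpha<1-2^{-m}$, even if the other $m$ functions are in $L^q$ for a suitable $q>1$.
\end{abstract}

\maketitle

\section{Introduction}

Let ${\bf X}=(X,\mu,\tau)$ and ${\bf Y}_i=(Y_i,\nu_i,\sigma_i)$, $1\le i\le m$, be dynamical systems, by which we mean Lebesgue probability spaces with an invertible measure preserving transformation. A system is \emph{aperiodic} if its periodic points form a null set. Given functions $f$ on $X$ and $g_i$ on $Y_i$, the return times averages with $m+1$ terms are
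\begin{equation}\label{averages}
A_N=\frac1N\sum_{n=0}^{N-1}f(\tau^nx)\,g_1(\sigma_1^ny_1)\cdots g_m(\sigma_m^ny_m).
\end{equation}
For a nondecreasing $\psi:[0,\infty)\to[1,\infty)$, we write $L\psi(L)$ for the class of all $f$ with $\int|f|\psi(|f|)<\infty$. The choice $\psi(t)=\log^\alpha(e+t)$, $\alpha\ge0$, gives $L(\log L)^\alpha$.

\begin{definition}\label{holds}
The Return Times Theorem holds for the function classes $(\mathcal C_0,\mathcal C_1,\dots,\mathcal C_m)$ if the averages \eqref{averages} converge
\begin{itemize}
\item[] for every ${\bf X}$, every $f\in\mathcal C_0(X)$ and almost every $x$,
\item[] for every ${\bf Y}_1$, every $g_1\in\mathcal C_1(Y_1)$ and almost every $y_1$,
\item[] $\dots$
\item[] for every ${\bf Y}_m$, every $g_m\in\mathcal C_m(Y_m)$ and almost every $y_m$.
\end{itemize}
Each null set may depend on what is chosen before it, but not on what is chosen after it.
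\end{definition}

We ask how close to $L^1$ the class $\mathcal C_0$ can be when the $g_i$ are unbounded. Our main result shows that a power of the logarithm is needed, and that the required power approaches at least one as the number of terms grows and the $q_i$ approach one.

\begin{theorem}\label{main}
Let $m\ge1$ and $1\le q_1,\dots,q_m<\infty$, and assume that
$$\theta:=1-\sum_{i=1}^m\Big(1-\frac1{q_i}\Big)>0 .$$
Let $\psi$ satisfy
\begin{equation}\label{growth}
\psi(t)=o\left(\Big(\frac{\log t}{\log\log t}\Big)^{(1-2^{-m})\theta}\right),\qquad t\to\infty .
\end{equation}
Then each aperiodic system ${\bf X}$ carries a nonnegative $f\in L\psi(L)$ and a set $X_0$ of full measure with the following property. Given $x\in X_0$ and arbitrary aperiodic systems ${\bf Y}_1,\dots,{\bf Y}_m$, there is $g_1\in L^{q_1}(Y_1)$ such that for almost every $y_1$ there is $g_2\in L^{q_2}(Y_2)$ such that for almost every $y_2$, and so on, there is $g_m\in L^{q_m}(Y_m)$ such that for almost every $y_m$
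$$\limsup_{N\to\infty}A_N=\infty .$$
\end{theorem}

When $m=1$ we have $\theta=1/q_1$. For any $m$, the number $\theta$ tends to $1$ as all the $q_i$ tend to $1$. This gives the two main special cases.

\begin{corollary}\label{cor}
\textup{(a)} If $1\le q<\infty$ and $\alpha<\frac1{2q}$, then the Return Times Theorem fails for $(L(\log L)^\alpha,L^q)$.

\textup{(b)} If $\alpha<1-2^{-m}$, then there is $q>1$ such that the Return Times Theorem with $m+1$ terms fails for $(L(\log L)^\alpha,L^q,\dots,L^q)$.

In particular, there is no $\alpha<1$ for which the theorem holds for any number of functions in $L(\log L)^\alpha$.
\end{corollary}

The problem has its origin in the following result, proved by Bourgain \cite{BFKO} for $m=1$ and by Rudolph \cite{Ru} for all $m$.

\begin{theorem}\label{BR}
The Return Times Theorem holds for $(L^\infty,\dots,L^\infty)$.
\end{theorem}

For $m=1$, H\"older's inequality extends this to $(L^p,L^q)$ with $\frac1p+\frac1q\le1$. Demeter, Lacey, Tao and Thiele \cite{DLTT} proved it for all $p>1$ and $q\ge2$, and Demeter \cite{De} for $p,q>1$ with $\frac1p+\frac1q<\frac32$. Corollary \ref{cor} shows that in the case $q=2$ of \cite{DLTT} one cannot replace $L^p$ by $L(\log L)^\alpha$ with $\alpha<\frac14$.

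In the negative direction, Assani, Buczolich and Mauldin \cite{ABM} showed that the theorem fails for $(L^1,L^1)$. Demeter and Quas \cite{DQ} observed that their method reaches the Orlicz classes larger than $L\log\log\log L$. In these examples even the tail $f(\tau^nx)g(\sigma^ny)/n$ does not tend to zero. That obstruction disappears for $f\in L\log\log L$ \cite{DQ}, so it cannot produce any power of the logarithm. We refer to \cite{AP1} for a survey. For the related bilinear maximal function, the failure of the restricted weak type estimate on $L^1\times L^q$ is shown in \cite{BM}.

We do not prove that the exponent in \eqref{growth} is optimal, nor that $L\log L$ suffices. Remark \ref{barrier} explains why examples of the kind built here cannot go past $L\log L$.

The proof takes place on the integers, which we divide into cells of equal length. The weight has the same mass on each cell, but the position of this mass inside the cell records some residues of the digits of the cell's index. In Section \ref{poly} we show that about $J^{2^m/(2^m-1)}$ bits of such information suffice for a polynomial of degree $m$ to find, with probability at least $\frac12$, the first place where two strings of $J$ digits differ. In Section \ref{pointwise} this polynomial is split among the $m$ test functions by repeated differencing. The outcome is that the averages at $J$ different scales are large on $J$ disjoint sets, which together cover almost all $(y_1,\dots,y_m)$. Section \ref{towers} recalls how to copy periodic functions into an aperiodic system, and Section \ref{last} completes the proof.

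Several ingredients have predecessors. Point masses whose fine positions are chosen to suit many points $x$ at once are familiar from the construction of divergent Fourier series, starting with Kolmogorov. For $m=q_1=1$, condition \eqref{growth} is the one in Konyagin's divergence theorem \cite{Ko}; see Bochkarev \cite{Boc} for the Walsh system. Locating the first difference between two strings by comparing hash values is standard in communication complexity \cite{Ni}, \cite{FPRU}. Polynomials of low degree that are correct on most inputs were used by Razborov \cite{Ra}. The role of degree $m$ in averages with $m+1$ terms is known from the study of their characteristic factors \cite{AP2}, \cite{ZK}. The only result that the proof takes from the literature is Rokhlin's lemma.

\section{A polynomial that locates the first different digit}\label{poly}

We keep $m$ fixed, and all implicit constants may depend on it. The construction has one more parameter, an integer $b\ge2$. Define
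$$s_i=b^{2^{i-1}-1}\quad(1\le i\le m+1),\qquad J=s_{m+1}=b^{2^m-1},$$
so that $s_1=1$ and $s_{i+1}=bs_i^2$. Define also the moduli
$$M_i=2m\,\frac{s_{i+1}}{s_i}=2mbs_i\qquad(1\le i\le m)$$
and the set of integer triples
$$\Lambda=\{(i,a,c):\ 1\le i\le m,\ \ 0\le a<J,\ \ s_i\mid a,\ \ 0\le c<M_i\}.$$
The $s_i$ are chosen so that each $i$ contributes the same number $(J/s_i)M_i=2mbJ$ of triples. Thus $|\Lambda|=2m^2b^{2^m}$. Finally let
$$d=|\Lambda|+m,\qquad B=bdJM_m .$$
Note that $B$ is divisible by $J$ and by each $M_i$.

We write each integer $w\in[0,B^J)$ in base $B$ with the most significant digit first,
$$w=\sum_{a=0}^{J-1}w_aB^{J-1-a},\qquad 0\le w_a<B .$$

\begin{definition}
The sketch of $w$ is the vector $\phi(w)\in\{0,1\}^\Lambda$ whose $(i,a,c)$ coordinate equals $1$ exactly when $w_a\equiv c\pmod{M_i}$.
\end{definition}

\begin{definition}
We call $w$ regular if none of its digits equals $B-1$. For a regular $w$ and $0\le k<J$ we let
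$$W_k(w)=\{w'\in[0,B^J):\ w'_a=w_a\hbox{ for }a<k,\ \ w'_k=w_k+1\}.$$
\end{definition}

The set $W_k(w)$ has $B^{J-1-k}$ elements, and each of them satisfies
\begin{equation}\label{near}
w<w'<w+2B^{J-1-k}.
\end{equation}

\begin{lemma}\label{locate}
For each $w\in[0,B^J)$ there is a polynomial $P_w$ on $\Z^\Lambda$, of degree $m$ and with integer coefficients, with the following property. If $w$ is regular and $0\le k<J$, then
$$P_w(\phi(w'))=k$$
for at least half of the elements $w'\in W_k(w)$.
\end{lemma}

\begin{proof}
For $0\le l<J$ let $a_i(l)=s_i\lfloor l/s_i\rfloor$, and let $c_i(l)\in[0,M_i)$ be the residue of $w_{a_i(l)}$ modulo $M_i$. Define
$$P_w(u)=\sum_{l=0}^{J-1}\ \prod_{i=1}^m u_{(i,\,a_i(l),\,c_i(l))}.$$
At $u=\phi(w')$ the term with index $l$ equals $1$ if
\begin{equation}\label{term}
w'_{a_i(l)}\equiv w_{a_i(l)}\pmod{M_i}\qquad\hbox{for all }1\le i\le m,
\end{equation}
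and it equals $0$ otherwise.

Let $w'\in W_k(w)$. If $l<k$ then $a_i(l)<k$ for all $i$, so \eqref{term} holds. These terms contribute $k$. It remains to show that for at least half of the $w'$ all the other terms vanish.

Call $w'$ \emph{bad} if there are an index $1\le i\le m$ and a multiple $a<J$ of $s_i$ such that
$$k<a<k+s_{i+1}\qquad\hbox{and}\qquad w'_a\equiv w_a\pmod{M_i}.$$
For each $i$ there are at most $s_{i+1}/s_i$ candidates for $a$. As $w'$ runs through $W_k(w)$, each digit $w'_a$ with $a>k$ is uniformly distributed in $[0,B)$, and $M_i$ divides $B$. Hence the proportion of bad elements is at most
$$\sum_{i=1}^m\frac{s_{i+1}}{s_iM_i}=\frac12 .$$

Assume now that $w'$ is not bad and that $k\le l<J$. Since $a_1(l)=l\ge k$, there is a largest $i\le m$ with $a_i(l)\ge k$. We claim that $l<k+s_{i+1}$. If $i=m$ this holds because $l<J=s_{m+1}$. If $i<m$, the maximality of $i$ gives
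$$l<a_{i+1}(l)+s_{i+1}<k+s_{i+1}.$$
Therefore $a:=a_i(l)$ is a multiple of $s_i$ with $k\le a<k+s_{i+1}$. If $a>k$, then $w'_a\not\equiv w_a\pmod{M_i}$ because $w'$ is not bad. If $a=k$, the same is true because $w'_k=w_k+1$ and $M_i\ge2$. In both cases \eqref{term} fails.
\end{proof}

\section{Pointwise lower bounds on the integers}\label{pointwise}

We introduce two periods,
$$L=B^d,\qquad K=B^JL .$$
Since $d\lesssim b^{2^m}$ and $\log B\lesssim\log b$, while $\log L\ge d\ge b$, we have
\begin{equation}\label{size}
\log L\lesssim b^{2^m}\log b,\qquad \frac{\log L}{\log\log L}\lesssim b^{2^m}.
\end{equation}
The mean of a periodic function on $\Z$, and the density of a periodic set, are taken over one period. This section is devoted to the following finite form of Theorem \ref{main}.

\begin{proposition}\label{finite}
There are
\begin{itemize}
\item a $K$-periodic function $F:\Z\to[0,L]$ with mean $1$,
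\item two $K$-periodic exceptional sets $\mathcal E,\mathcal Z\subset\Z$ of density at most $1/b$,
\item for each $1\le i\le m$ and all integers $x,y_1,\dots,y_{i-1}$, an $L$-periodic set $E_i=E_i(x,y_1,\dots,y_{i-1})$ of density $1/J$,
\end{itemize}
with the following property. If $x\notin\mathcal E$ and $y_i-x\notin\mathcal Z$ for all $i$, then for some $N\in[L,K]$
\begin{equation}\label{lower}
\frac1N\sum_{n=0}^{N-1}F(x+n)\prod_{i=1}^m1_{E_i}(y_i+n)\ge\frac14J^{1-m}.
\end{equation}
\end{proposition}

The product of the means of the $m+1$ factors in \eqref{lower} is $J^{-m}$, so the gain is a factor $J/4$.

\subsection{The weight}

An integer $v\in[0,L)$ has $d=|\Lambda|+m$ digits in base $B$. We label these positions, in any fixed order, by the elements of $\Lambda$ and by $1,\dots,m$. We write $v=[u,r]$, where $u\in\Z^\Lambda$ and $r\in\Z^m$ are the corresponding vectors of digits. Let
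$$\mathcal R=\{r\in\{0,\dots,J-1\}^m:\ r_1+\dots+r_m\equiv0\pmod J\},$$
a set with $J^{m-1}$ elements. For $0\le w<B^J$ and $0\le v<L$ define
$$F(wL+v)=\begin{cases}LJ^{1-m}&\hbox{if }v=[\phi(w),r]\hbox{ for some }r\in\mathcal R,\\ 0&\hbox{otherwise,}\end{cases}$$
and extend $F$ with period $K$. The sum of $F$ over each cell $[wL,(w+1)L)$ is $L$, so $F$ has mean $1$.

Let $\mathcal E$ consist of the integers whose residue modulo $K$ is $wL+v$ with $w$ not regular. Let $\mathcal Z$ consist of the integers whose residue modulo $L$ has a digit that is at least $B-J$. Their densities are at most $J/B$ and $dJ/B$ respectively, and both numbers are smaller than $1/b$.

\subsection{The test sets}

Let $wL+v$ be the residue of $x$ modulo $K$, and let
$$z_i=[\zeta^i,\rho^i]$$
be the residue of $y_i-x$ modulo $L$. Define polynomials on $\Z^\Lambda$ recursively by
$$Q_1=P_w,\qquad Q_{i+1}(u)=Q_i(u)-Q_i(u+\zeta^i)\quad(1\le i\le m).$$
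The polynomial $Q_i$ has integer coefficients and degree at most $m+1-i$, and it depends only on $x,y_1,\dots,y_{i-1}$. In particular $Q_{m+1}$ is an integer constant. Summing the recursion gives
\begin{equation}\label{telescope}
\sum_{i=1}^mQ_i(u+\zeta^i)=P_w(u)-Q_{m+1}.
\end{equation}

Let $E_i$ be the set of all integers whose residue $[u,r]$ modulo $L$ satisfies
$$Q_i(u)+r_i\equiv0\pmod J .$$
This set depends only on $x,y_1,\dots,y_{i-1}$. Since $J$ divides $B$, once all the digits other than $r_i$ are fixed there are exactly $B/J$ admissible values of $r_i$. Thus $E_i$ has density $1/J$.

\subsection{The estimate outside the exceptional sets}

Assume that $x\notin\mathcal E$ and $y_i-x\notin\mathcal Z$ for all $i$. By periodicity we may take $x=wL+v$, with $w$ regular. Let $k\in[0,J)$ be determined by
\begin{equation}\label{scale}
k\equiv Q_{m+1}-\sum_{i=1}^m\rho^i_i\pmod J .
\end{equation}

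We compute the contribution of one cell. For $0\le w'<B^J$ let
$$S(w')=\sum_{n:\ w'L\le x+n<(w'+1)L}F(x+n)\prod_{i=1}^m1_{E_i}(y_i+n).$$
Only those $n$ matter for which $x+n=w'L+[\phi(w'),r]$ with $r\in\mathcal R$. For such $n$ we have
$$y_i+n\equiv z_i+[\phi(w'),r]\pmod L .$$
All the digits of $z_i$ are smaller than $B-J$, and all the digits of $[\phi(w'),r]$ are smaller than $J$. Hence there are no carries in this addition, and the residue of $y_i+n$ modulo $L$ is $[\zeta^i+\phi(w'),\rho^i+r]$. It follows that $y_i+n\in E_i$ for all $i$ if and only if
$$Q_i(\phi(w')+\zeta^i)+\rho^i_i+r_i\equiv0\pmod J\qquad(1\le i\le m).$$
This system has exactly one solution $r\in\{0,\dots,J-1\}^m$. Adding the $m$ congruences and using \eqref{telescope} and \eqref{scale}, we see that the solution satisfies
$$r_1+\dots+r_m\equiv k-P_w(\phi(w'))\pmod J .$$
So it belongs to $\mathcal R$ whenever $P_w(\phi(w'))=k$, and in that case $S(w')=LJ^{1-m}$. By Lemma \ref{locate},
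$$\sum_{w'\in W_k(w)}S(w')\ge\frac12B^{J-1-k}LJ^{1-m}.$$

Let $N=2B^{J-1-k}L$, and note that $L\le N\le K$. By \eqref{near}, all the cells with $w'\in W_k(w)$ are contained in $[x,x+N)$. Since all the terms in \eqref{lower} are nonnegative, dividing the last inequality by $N$ proves \eqref{lower}. This completes the proof of Proposition \ref{finite}.

\begin{remark}\label{barrier}
Proposition \ref{finite} uses test functions of period $L$ and lengths $N$ divisible by $L$. No example with these two features can gain more than a logarithm. Indeed, let $F\ge0$ be periodic, and let $G_i\ge0$ be $L$-periodic with mean $1$ and depend only on $x,y_1,\dots,y_{i-1}$. With $F^*(n)=\sup_{R\ge1}\frac1R\sum_{j=0}^{R-1}F(n+jL)$ we have
$$\sup_{N:\,L\mid N}\frac1N\sum_{n=0}^{N-1}F(x+n)\prod_{i=1}^mG_i(y_i+n)\le\frac1L\sum_{v=0}^{L-1}F^*(x+v)\prod_{i=1}^mG_i(y_i+v).$$
Averaging the right hand side in $y_m,\dots,y_1,x$, in this order, gives the mean of $F^*$. By Wiener's dominated ergodic theorem, this is at most a constant times the mean of $1+F\log^+F$.
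\end{remark}

\section{Periodic functions on towers}\label{towers}

Rokhlin's lemma, see \cite{Ha}, states that for each aperiodic system ${\bf X}$, each integer $T\ge1$ and each $\epsilon>0$ there is a measurable set $A$ such that $A,\tau A,\dots,\tau^{T-1}A$ are disjoint and their union has measure at least $1-\epsilon$.

We fix such a tower with $T=bK$ and $\epsilon=1/b$. Define the height function $h:X\to\Z$ by $h=t$ on $\tau^tA$ for $0\le t<T$, and $h=0$ outside the tower.

\begin{definition}
The lift of a $K$-periodic function $\Phi:\Z\to[0,\infty)$ is the function $\widetilde\Phi$ on $X$ that equals $\Phi\circ h$ on the tower and $0$ outside it.
\end{definition}

\begin{lemma}\label{lift}
\textup{(a)} The integral of $\widetilde\Phi$ is at most the mean of $\Phi$.

\textup{(b)} Let $\mathcal S\subset\Z$ be $K$-periodic with density at most $1/b$. Then for all $x$ outside a set of measure at most $3/b$ we have $h(x)\notin\mathcal S$ and, for every $\Phi$,
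$$\widetilde\Phi(\tau^nx)=\Phi(h(x)+n),\qquad 0\le n<K .$$
\end{lemma}

\begin{proof}
Each level of the tower has measure at most $1/T$, and $T$ is a multiple of $K$. This proves (a). For (b) we remove the complement of the tower, the top $K$ levels, and the levels whose height is in $\mathcal S$. Each of these three sets has measure at most $1/b$. For the remaining $x$ and for $0\le n<K$, the point $\tau^nx$ lies in the tower at height $h(x)+n$.
\end{proof}

\section{Main argument}\label{last}

We now prove Theorem \ref{main}. Since $J=b^{2^m-1}$, the estimates \eqref{growth} and \eqref{size} give
$$\psi(L)=o\big(b^{(2^m-1)\theta}\big)=o(J^\theta),\qquad b\to\infty .$$
We can therefore choose integers $b_j\ge2^j$, $j\ge1$, such that
\begin{equation}\label{choice}
c_j:=4^{mj}J_j^{-\theta}\quad\hbox{satisfies}\quad c_j\psi(L_j)\le2^{-j}.
\end{equation}
Here and below, the index $j$ marks the objects of the previous sections that correspond to $b=b_j$. Since $\psi\ge1$, we also have $c_j\le2^{-j}$.

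We first construct $f$. For each $j$ fix a tower in ${\bf X}$ as in Section \ref{towers}, with height function $h_j$, and let
$$f=\sup_{j\ge1}c_j\widetilde F_j .$$
By Lemma \ref{lift}(a), $\sum_j\int c_j\widetilde F_j\,d\mu\le1$. Hence $c_j\widetilde F_j\to0$ almost everywhere, and the supremum is attained almost everywhere. As $c_j\widetilde F_j\le L_j$, it follows from \eqref{choice} that
$$\int f\psi(f)\,d\mu\le\sum_j\psi(L_j)\int c_j\widetilde F_j\,d\mu\le1 .$$

Apply Lemma \ref{lift}(b) to the $j$-th tower with $\mathcal S=\mathcal E_j$, and let $X_0$ be the set of points that belong to only finitely many of the resulting exceptional sets. Since $\sum_j3/b_j<\infty$, the Borel--Cantelli lemma gives $\mu(X_0)=1$.

Next fix $x\in X_0$ and aperiodic systems ${\bf Y}_1,\dots,{\bf Y}_m$. For each $i$ and $j$ fix a tower in ${\bf Y}_i$ for the parameter $b_j$, with height function $h_{i,j}$. Apply Lemma \ref{lift}(b) to this tower with $\mathcal S=h_j(x)+\mathcal Z_j$, and let $Y_i'\subseteq Y_i$ be the set of points that are exceptional for only finitely many $j$. As before, $\nu_i(Y_i')=1$.

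Given $y_1,\dots,y_{i-1}$, take the set
$$E_{i,j}=E_i\big(h_j(x),h_{1,j}(y_1),\dots,h_{i-1,j}(y_{i-1})\big)$$
provided by Proposition \ref{finite} for $b=b_j$. Let $\chi_{i,j}$ be the lift of its indicator function to the $j$-th tower in ${\bf Y}_i$, and define
$$g_i=\sum_{j\ge1}2^{-j}J_j^{1/q_i}\chi_{i,j}.$$
This function depends only on $x,y_1,\dots,y_{i-1}$, as the theorem requires. By Lemma \ref{lift}(a), $\chi_{i,j}$ is the indicator function of a set of measure at most $1/J_j$, and so $\|g_i\|_{q_i}\le1$.

Finally let $y_i\in Y_i'$ for all $i$. For all large $j$, none of the points $x,y_1,\dots,y_m$ is exceptional for the $j$-th tower of its system. For such $j$ we have $h_j(x)\notin\mathcal E_j$ and $h_{i,j}(y_i)-h_j(x)\notin\mathcal Z_j$, and along the first $K_j$ points of each orbit the lifts agree with the periodic functions they come from. Proposition \ref{finite} then gives $N_j\in[L_j,K_j]$ such that
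$$\frac1{N_j}\sum_{n=0}^{N_j-1}\widetilde F_j(\tau^nx)\prod_{i=1}^m\chi_{i,j}(\sigma_i^ny_i)\ge\frac14J_j^{1-m}.$$
All the functions involved are nonnegative, and $\sum_i1/q_i+1-m=\theta$. Therefore
$$A_{N_j}\ge c_j\,2^{-mj}J_j^{\sum_i1/q_i}\cdot\frac14J_j^{1-m}=\frac14\,c_j2^{-mj}J_j^{\theta}=\frac{2^{mj}}4 .$$
Since $N_j\ge L_j\to\infty$, we conclude that $\limsup_NA_N=\infty$. This proves Theorem \ref{main}.

\begin{remark}
For $m=1$ and $\psi(t)=o(\log\log t)$, the function $g_1$ can be taken exponentially integrable. In this case $J=b$, and \eqref{size} gives $\psi(L)=o(\log b)$. So we may use $c_j=4^j/\log b_j$ in \eqref{choice}, together with $g_1=\sum_j2^{-j}(\log b_j)\chi_{1,j}$. The argument above gives $A_{N_j}\ge2^j/4$, while by convexity
$$\int e^{g_1}\,d\nu_1\le\sum_j2^{-j}\int b_j^{\chi_{1,j}}\,d\nu_1\le2 .$$
\end{remark}

\end{document}
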